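\documentclass[12pt,a4paper]{amsart}

\usepackage{amsmath,amsfonts,amssymb}
\usepackage[hmargin=2cm,vmargin=2cm]{geometry}
\usepackage{hyperref}

\newcommand{\mbP}{\mathbb P}
\newcommand{\mbC}{\mathbb C}
\newcommand{\mbE}{\mathbb E}
\newcommand{\oM}{\overline{\mathcal M}}
\newcommand{\mcF}{\mathcal F}
\newcommand{\mcP}{\mathcal P}
\newcommand{\mcO}{\mathcal O}
\newcommand{\mcN}{\mathcal N}
\newcommand{\mcR}{\mathcal R}
\newcommand{\vir}{\mathrm{vir}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\eu}{\mathsf e}
\newcommand{\p}{\partial}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\begin{document}

\title[A direct proof of Buryak's formula]{A direct proof of Buryak's formula for the Gromov--Witten potential of an elliptic curve}
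\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In 2022, Buryak found a closed formula that recovers the whole Gromov--Witten potential of an elliptic curve $E$ from its stationary part. He deduced it from the Virasoro type constraints of Okounkov and Pandharipande, whose proof is long. We prove the formula, in every genus and degree and with the odd classes included, without these constraints. The proof consists of one localization computation for ordinary stable maps to $E\times\mbP^1$, the expansion of one explicit product, and Lagrange inversion.
\end{abstract}


\maketitle

\section{Introduction}

A \emph{Gromov--Witten invariant} of a smooth projective curve is an integral, over a moduli space of stable maps, of cotangent line classes and of cohomology classes pulled back from the curve. It is called \emph{stationary} if only the class of a point is pulled back. Okounkov and Pandharipande determined all these invariants in three papers. The first two~\cite{OP06c,OP06b} evaluate the stationary invariants. The third~\cite{OP06a} reduces the remaining invariants to the stationary ones by means of the Virasoro constraints and additional constraints for the odd cohomology.

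\medskip

For an elliptic curve $E$, Buryak~\cite{Bur23} turned this reduction into a closed formula. His argument is short, but it starts from the constraints of~\cite{OP06a}, and these carry the whole difficulty: for $E$ they are essentially equivalent to the formula (Remark~\ref{remark:Virasoro}). Their proof passes through relative Gromov--Witten theory, degenerations of the target and the operator formalism for $\mbP^1$, and it needs separate monodromy and vanishing arguments for the odd classes. The recent preprints~\cite{Ope26,LW26} announce the Virasoro constraints for complete intersections and for all smooth projective varieties, respectively. Buryak's argument requires the odd constraints as well.

\medskip

The degree zero part of the formula amounts to the \emph{$\lambda_g$ conjecture} of Getzler and Pandharipande~\cite{GeP98}, and for this part more direct proofs are known. Faber and Pandharipande~\cite{FP03} obtained linear relations between the $\lambda_g$ integrals by localization on the space of stable maps to $\mbP^1$. They then showed, by computing the ranks of matrices indexed by partitions, that there are enough of these relations. Another proof, based on Hurwitz numbers, is given in~\cite{GJV06}.

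\medskip

Our aim is to prove the full formula (Theorem~\ref{main theorem}) directly. By Lagrange inversion, it follows from the vanishing of a sum over set partitions (Lemma~\ref{lemma:vanishing}). Localization on the space of unpointed stable maps to $E\times\mbP^1$ gives a family of linear relations (Lemma~\ref{lemma:relations}), and we exhibit the required vanishing as one member of this family. Besides the basic properties of Gromov--Witten invariants, we use only the virtual localization formula~\cite{GrP99}, recalled in the appendix, and Mumford's relation~\cite{Mum83}. No relative invariants, degenerations or Hurwitz numbers occur, and the even and odd classes are treated together.

\medskip

The closest earlier argument is that of~\cite{FP03}. From it we take the auxiliary vector bundle, its linearization (an idea that goes back to Manin~\cite{Man95}), and the use of $\lambda_g$ to discard fixed loci. The shape of Lemma~\ref{lemma:vanishing} is suggested by the \emph{master relation} of Blot, Lewa\'nski and Shadrin~\cite{BLS24}, which Blot, Sauvaget and Shadrin~\cite{BSS25} proved by a similar localization for relative stable maps. We expect that the lemma can also be deduced from that relation, which involves double ramification cycles, but we do not use it. What we add is the replacement of marked points by kappa classes, together with an explicit polynomial in these classes. This polynomial takes the place of both the rank computations of~\cite{FP03} and the relative geometry of~\cite{BSS25}.

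\medskip

\subsection*{Notation and conventions}

\begin{itemize}
\item Cohomology has complex coefficients and $\deg$ is the real degree. Dimensions are complex.

\smallskip

\item We write $[n]:=\{1,\ldots,n\}$. A sum over $I_1\sqcup\ldots\sqcup I_l=[n]$ runs over ordered decompositions into nonempty subsets.

\smallskip

\item Formal variables supercommute with each other and commute with all cohomology classes. Hence expressions of the form $\theta\gamma$, where the variable $\theta$ and the class $\gamma$ have the same parity, commute with each other. This reproduces the signs of~\cite{Bur23}.
\end{itemize}

\medskip

\section{Buryak's formula for the potential of an elliptic curve}

In this section we state the formula and derive it from Lemma~\ref{lemma:vanishing}, which is proved in Section~\ref{section:relations}.

\medskip

Let $E$ be an elliptic curve. Fix the basis of $H^*(E)$ formed by $\gamma_1=1$, the class $\gamma_4$ of a point, and classes $\gamma_2\in H^{1,0}(E)$, $\gamma_3\in H^{0,1}(E)$ with $\gamma_2\gamma_3=\gamma_4$. The space $\oM_{g,n}(E,d)$ of stable maps of degree $d$ from connected $n$-pointed curves of genus $g$ has virtual dimension $2g-2+n$. With the usual notation $\psi_i$ and $\ev_i$ for the cotangent line classes and the evaluation maps, put
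$$
\left<\tau_{k_1}(\gamma_{\alpha_1})\ldots\tau_{k_n}(\gamma_{\alpha_n})\right>_{g,d}:=\int_{[\oM_{g,n}(E,d)]^\vir}\psi_1^{k_1}\ev_1^*\gamma_{\alpha_1}\cdots\psi_n^{k_n}\ev_n^*\gamma_{\alpha_n}.
$$

\medskip

Let $\mbE$ be the Hodge bundle, $\lambda_i:=c_i(\mbE)$, and $\Lambda(z):=\sum_{i=0}^g(-1)^i\lambda_iz^{g-i}$. We will need the virtual class in degree zero (see, e.g.,~\cite{GeP98}) and Mumford's relation~\cite{Mum83}:
\begin{gather}\label{eq:standard facts}
[\oM_{g,n}(E,0)]^\vir=(-1)^g\lambda_g\cap[\oM_{g,n}\times E],\qquad \Lambda(z)\Lambda(-z)=(-1)^gz^{2g}.
\end{gather}

\medskip

For $1\le\alpha\le 4$ and $k\ge 0$, let $t^\alpha_k$ be a formal variable of the same parity as $\gamma_\alpha$, and let $t_k:=\sum_\alpha t^\alpha_k\gamma_\alpha$. The \emph{genus $g$ potential} of $E$ is
\begin{gather}\label{eq:potential}
\mcF_g:=\sum_{d,l\ge 0}\frac{q^d}{l!}\int_{[\oM_{g,l}(E,d)]^\vir}\prod_{j=1}^l\Big(\sum_{k\ge 0}\psi_j^k\,\ev_j^*t_k\Big).
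\end{gather}
For dimension reasons it belongs to the ring $\mcR$ of power series in the $t^\alpha_k$ over $\mbC[[q]]$ that have finitely many monomials of each degree. Define
$$
v^4_k:=\frac{\p^{k+2}\mcF_0}{(\p t^1_0)^{k+2}},\qquad v^4:=v^4_0.
$$
All maps from genus $0$ curves to $E$ are constant, and $\int_{\oM_{0,n}}\prod\psi_i^{k_i}=(n-3)!/\prod k_i!$ when $\sum k_i=n-3$. Therefore
\begin{gather}\label{eq:v}
v^4_k=\sum_{m\ge 1}\frac{1}{m!}\sum_{k_1+\ldots+k_m=m+k-1}\frac{(m+k-1)!}{k_1!\cdots k_m!}\int_E t_{k_1}\cdots t_{k_m}.
\end{gather}

\medskip

For $g\ge 1$, let $\mcP_{2g-2}$ be the set of partitions of $2g-2$. For $\nu\in\mcP_{2g-2}$, let $l(\nu)$ be the number of its parts, let $m_j(\nu)$ be the number of parts equal to $j$, and put
$$
C_\nu(q):=\sum_{d\ge 0}q^d\big<\tau_{\nu_1}(\gamma_4)\ldots\tau_{\nu_{l(\nu)}}(\gamma_4)\big>_{g,d}.
$$

\medskip

\begin{theorem}[Buryak~\cite{Bur23}]\label{main theorem}
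If $g\ge 1$, then
\begin{gather}\label{eq:main formula}
\mcF_g=\sum_{\nu\in\mcP_{2g-2}}\frac{\prod_{i=1}^{l(\nu)}v^4_{\nu_i}}{\prod_{j\ge 1}m_j(\nu)!}\,C_\nu(qe^{v^4})-\delta_{g,1}\frac{v^4}{24}.
\end{gather}
\end{theorem}

\medskip

\begin{example}
At $q=0$ the right-hand side equals $\left<\tau_{2g-2}(\gamma_4)\right>_{g,0}v^4_{2g-2}$. By~\eqref{eq:standard facts} and~\eqref{eq:v}, this gives the $\lambda_g$ formula
$$
\int_{\oM_{g,n}}\lambda_g\psi_1^{k_1}\cdots\psi_n^{k_n}=\frac{(2g-3+n)!}{k_1!\cdots k_n!}\int_{\oM_{g,1}}\lambda_g\psi_1^{2g-2},\qquad \sum k_i=2g-3+n.
$$
\end{example}

\medskip

\begin{remark}\label{remark:Virasoro}
For $E$ and $g\ge 1$, the constraints of~\cite{OP06a} say that certain derivations annihilate $\mcF_g$. As observed in~\cite{Bur23}, the genus $0$ constraints imply that these derivations annihilate every $v^4_k$. So Theorem~\ref{main theorem} gives back the constraints in all genera from those in genus $0$. This remark is not used below.
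\end{remark}

\medskip

Fix $n\ge 1$, indices $\alpha_1,\ldots,\alpha_n\in[4]$ and positive integers $a_1,\ldots,a_n$. Let $\theta_i$ be an auxiliary variable of the same parity as $\gamma_{\alpha_i}$, subject to $\theta_i^2=0$. For $i\in[n]$ and $I\subset[n]$ put
$$
\beta_i:=\theta_i\gamma_{\alpha_i},\qquad \beta_I:=\prod_{i\in I}\beta_i,\qquad a_I:=\sum_{i\in I}a_i.
$$

\medskip

\begin{lemma}\label{lemma:vanishing}
Let $g\ge 1$ and $d\ge 0$. If $\alpha_i\ne 4$ for at least one $i$, then
\begin{gather}\label{eq:vanishing}
\sum_{l\ge 1}\frac{1}{l!}\sum_{I_1\sqcup\ldots\sqcup I_l=[n]}\int_{[\oM_{g,l}(E,d)]^\vir}\prod_{j=1}^l\frac{(-a_{I_j})^{|I_j|-1}\,\ev_j^*\beta_{I_j}}{1-a_{I_j}\psi_j}=0.
\end{gather}
\end{lemma}

\medskip

\begin{proof}[Proof of Theorem~\ref{main theorem}]
We first include the series $v^4_k$ in a system of coordinates, by a construction that is familiar when the target is a point~\cite{IZ92}. Define $u^\alpha_k\in\mcR$ by
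$$
T(x):=\sum_{k\ge 0}t_k\frac{x^k}{k!},\qquad U(x)=\sum_{\alpha,k}u^\alpha_k\gamma_\alpha\frac{x^k}{k!}:=\sum_{m\ge 1}\p_x^{m-1}\frac{T(x)^m}{m!}.
$$
Formula~\eqref{eq:v} says that $u^4_k=v^4_k$. Since $u^\alpha_k=t^\alpha_k+(\text{terms of degree at least }2)$, each element of $\mcR$ is in a unique way a series in the $u^\alpha_k$ with finitely many monomials of each degree. By the Lagrange inversion formula, $x+U(x)$ is the compositional inverse of $x-T(x)$. Applying the same formula with the two series interchanged, we get
\begin{gather}\label{eq:inverse}
T(x)=\sum_{m\ge 1}(-\p_x)^{m-1}\frac{U(x)^m}{m!}.
\end{gather}

\medskip

Regard $\mcF_g$ as a series in the $u^\alpha_k$ and substitute $U(x)=\sum_{i=1}^n\beta_ie^{a_ix}$. The coefficient of $\theta_1\cdots\theta_n$ in the result is, up to sign, the polynomial
\begin{gather}\label{eq:Taylor}
\sum_{k_1,\ldots,k_n\ge 0}a_1^{k_1}\cdots a_n^{k_n}\left.\frac{\p^n\mcF_g}{\p u^{\alpha_1}_{k_1}\cdots\p u^{\alpha_n}_{k_n}}\right|_{u=0}.
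\end{gather}
On the other hand, $\beta_i^2=0$ gives $U(x)^m/m!=\sum_{|I|=m}\beta_Ie^{a_Ix}$. By~\eqref{eq:inverse}, our substitution is therefore
$$
T(x)=\sum_{I\ne\emptyset}(-a_I)^{|I|-1}\beta_Ie^{a_Ix},\qquad\text{that is,}\qquad\sum_{k\ge 0}t_k\psi^k=\sum_{I\ne\emptyset}\frac{(-a_I)^{|I|-1}\beta_I}{1-a_I\psi}.
$$
If we insert this in~\eqref{eq:potential}, the term containing $q^d\theta_1\cdots\theta_n$ is $q^d$ times the left-hand side of~\eqref{eq:vanishing}. Thus, if some $\alpha_i\ne 4$, the polynomial~\eqref{eq:Taylor} vanishes at all positive integers by Lemma~\ref{lemma:vanishing}, and so it is zero. We conclude that \emph{$\mcF_g$ is a series in the variables $u^4_k=v^4_k$ alone}.

\medskip

To identify this series, set $t^1_k=t^2_k=t^3_k=0$ for all $k$. Then $T(x)^2=0$ and $u^4_k=t^4_k$. Hence
$$
\mcF_g=\sum_{d,l\ge 0}\frac{q^d}{l!}\sum_{k_1,\ldots,k_l\ge 0}\left<\tau_{k_1}(\gamma_4)\ldots\tau_{k_l}(\gamma_4)\right>_{g,d}v^4_{k_1}\cdots v^4_{k_l},
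$$
where only the terms with $\sum k_i=2g-2$ contribute. Since $\gamma_4^2=0$, the divisor equation says that adding an insertion $\tau_0(\gamma_4)$ multiplies a stationary invariant by $d$. For $g\ge 1$ the only exception is $\left<\tau_0(\gamma_4)\right>_{1,0}=-\int_{\oM_{1,1}}\lambda_1=-\frac{1}{24}$, where the marked point cannot be forgotten. Summing over the insertions $\tau_0(\gamma_4)$ therefore replaces $q$ by $qe^{v^4}$ and adds the term $-\delta_{g,1}\frac{v^4}{24}$. Collecting the positive $k_i$ into a partition $\nu$, we obtain~\eqref{eq:main formula}.
\end{proof}

\medskip

\section{Linear relations between the invariants of an elliptic curve}\label{section:relations}

In this section we obtain a family of relations by localization and find~\eqref{eq:vanishing} among them.

\medskip

The geometry of $E$ enters through the well-known vanishing
\begin{gather}\label{eq:lambda}
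\lambda_g\cap[\oM_{g,n}(E,d)]^\vir=0,\qquad g\ge 1.
\end{gather}
Indeed, for $d>0$ the pullback of a nonzero holomorphic form on $E$ is a nowhere vanishing section of $\mbE$. For $d=0$ we use~\eqref{eq:standard facts}, noting that Mumford's relation at $z=0$ reads $\lambda_g^2=0$.

\medskip

Fix $g\ge 1$, $d\ge 0$ and $N\ge 1$. For a tuple $\mu=(\mu_1,\ldots,\mu_l)$ of positive integers with sum $N$, an integer $k\ge 0$ and a class $\xi\in H^*(E)$, put
$$
p_k(\xi):=\sum_{j=1}^l\mu_j^{1-k}\,\ev_j^*\xi\in H^*(\oM_{g,l}(E,d)).
$$

\medskip

\begin{lemma}\label{lemma:relations}
Let $k_1,\ldots,k_m\ge 0$, and let $\xi_1,\ldots,\xi_m\in H^*(E)$ be homogeneous classes such that $\sum_i(k_i+\frac12\deg\xi_i)<N$. Then
\begin{gather}\label{eq:relations}
\sum_{l\ge 1}\frac{(-1)^l}{l!}\sum_{\substack{\mu_1,\ldots,\mu_l\ge 1\\ \mu_1+\ldots+\mu_l=N}}\int_{[\oM_{g,l}(E,d)]^\vir}\prod_{i=1}^mp_{k_i}(\xi_i)\prod_{j=1}^l\frac{\mu_j^{\mu_j-1}}{\mu_j!\,(1-\mu_j\psi_j)}=0.
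\end{gather}
\end{lemma}

\begin{proof}
Let $\mbC^*$ act trivially on $E$, and on $\mbP^1$ with tangent weights $z$ at $0$ and $-z$ at $\infty$. The space $M:=\oM_{g,0}(E\times\mbP^1,(d,N))$ has virtual dimension $g-1+2N$. Denote by $\pi\colon\mathcal C\to M$ the universal curve and by $(f,h)\colon\mathcal C\to E\times\mbP^1$ the universal map.

\medskip

Let $L\cong\mcO(-1)$ be the ideal sheaf of $0\in\mbP^1$. Its weights are $-z$ at $0$ and zero at $\infty$. The fibers of $\pi$ are connected and $h$ is not constant on any of them, so $h^*L$ has no nonzero sections on a fiber. Hence $W:=R^1\pi_*h^*L$ is an equivariant vector bundle of rank $g-1+N$. Consider also the equivariant classes
$$
\kappa_k(\xi):=\pi_*\big(c_1(\omega_\pi)^k\,f^*\xi\;h^*[\infty]\big)\in H^{2k+\deg\xi}_{\mbC^*}(M).
$$
Here $\pi_*$ is integration along the fibers of a proper flat family, so it commutes with base change. Writing $\eu$ for the equivariant Euler class, we have
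\begin{gather}\label{eq:zero integral}
\int_{[M]^\vir}\eu(W)\prod_{i=1}^m\kappa_{k_i}(\xi_i)=0,
\end{gather}
because, by the hypothesis, this element of $\mbC[z]$ has negative degree. We now compute it by the localization formula~\eqref{eq:localization}.

\medskip

Consider the fixed locus of a graph $\Gamma$. As in the appendix, an edge $j$ stands for a rational component $\Sigma_j$ of degree $\mu_j$ over $\mbP^1$. A vertex $w$, of valence $n_w\ge 1$, stands for a point or a connected curve of genus $g_w$ lying over $h(w)\in\{0,\infty\}$. Let $\mbE_w$ be its Hodge bundle. The normalization sequence gives, in equivariant $K$-theory,
\begin{gather}\label{eq:W}
W=\sum_w\big(\mbE_w^\vee\oplus\mcO^{\oplus(n_w-1)}\big)\otimes L_{h(w)}+\sum_jH^1(\Sigma_j,h^*L).
\end{gather}
Let $w$ lie over $\infty$, where $L$ has weight zero. If $n_w\ge 2$, then~\eqref{eq:W} has a trivial summand and $\eu(W)=0$. If $g_w\ge 1$, then $\eu(W)$ has the factor $\lambda_{g_w}$, which annihilates the virtual class of the fixed locus by~\eqref{eq:lambda}. So $\Gamma$ contributes only if $n_w=1$ and $g_w=0$ for all $w$ over $\infty$. Since $E$ contains no rational curves, such vertices are points by stability. As $\Gamma$ is connected, it is then a \emph{star}: a single vertex over $0$, of genus $g$ and degree $d$, with edges of degrees $\mu_1,\ldots,\mu_l$ that end at smooth points $y_1,\ldots,y_l$ over $\infty$.

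\medskip

Over the locus of a star, the divisor $h^{-1}(\infty)$ is $\sum_j\mu_jy_j$. Moreover, $f(y_j)=\ev_j$, and $c_1(\omega_\pi)$ restricts to $z/\mu_j$ along $y_j$. Therefore $\kappa_k(\xi)$ restricts to $z^kp_k(\xi)$. The weights of $H^1(\Sigma_j,h^*L)$ are $-rz/\mu_j$ with $1\le r\le\mu_j-1$. From now on set $z=1$. Then~\eqref{eq:W} gives
$$
\eu(W)=(-1)^{l-1}\Lambda(-1)\prod_{j=1}^l(-1)^{\mu_j-1}\frac{\mu_j!}{\mu_j^{\mu_j}}.
$$
Multiplying by the inverse Euler class~\eqref{eq:normal} of the virtual normal bundle and using Mumford's relation, we find
$$
\frac{\eu(W)}{\eu(\mcN_\Gamma)}=(-1)^{g-1+l}\prod_{j=1}^l\frac{\mu_j^{\mu_j}}{\mu_j!\,(1-\mu_j\psi_j)}.
$$
In~\eqref{eq:localization} a star has the coefficient $1/(|\Aut\,\Gamma|\prod\mu_j)$, which becomes $1/(l!\prod\mu_j)$ when we sum over ordered tuples $\mu$. Thus~\eqref{eq:zero integral} is $(-1)^{g-1}$ times~\eqref{eq:relations}.
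\end{proof}

\medskip

\begin{proof}[Proof of Lemma~\ref{lemma:vanishing}]
Take $N:=a_1+\ldots+a_n$, and fix a map $\rho\colon[N]\to[n]$ that takes each value $i$ exactly $a_i$ times. For a tuple $\mu=(\mu_1,\ldots,\mu_l)$ with sum $N$, define
\begin{gather}\label{eq:Phi}
\Phi_\mu:=\sum_{\phi\colon[n]\to[l]}\ \prod_{s=1}^N\Big(1-\sum_{r=1}^{s-1}\Delta_{\rho(r),\rho(s)}\Big)\prod_{i=1}^n\mu_{\phi(i)}\,\ev_{\phi(i)}^*\beta_i,\qquad\text{where}\quad\Delta_{i,i'}:=\frac{\delta_{\phi(i),\phi(i')}}{\mu_{\phi(i)}}.
\end{gather}
We compute this class in two ways.

\medskip

First, expand the product over $s$. A term of the expansion is a choice, for some of the indices $s$, of one index $r<s$. Join $\rho(r)$ to $\rho(s)$ for each chosen pair. This gives a graph with vertex set $[n]$, possibly with loops and multiple edges. If a connected component $I\subset[n]$ has $b_I$ edges, then
$$
|I|-1\le b_I\le a_I-1.
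$$
The first inequality holds because $I$ is connected. The second holds because each of the $a_I$ indices $s\in\rho^{-1}(I)$ gives at most one edge, and the smallest gives none. The Kronecker symbols force $\phi$ to be constant on each component. So the sum of our term over $\phi$ equals
$$
\prod_I\Big((-1)^{b_I}\sum_{j=1}^l\mu_j^{|I|-b_I}\,\ev_j^*\beta_I\Big)=\prod_I(-1)^{b_I}p_{k_I}(\beta_I),\qquad k_I:=b_I-|I|+1.
$$
Here $0\le k_I\le a_I-|I|$. Since some $\alpha_i\ne 4$, we get
$$
\sum_I\Big(k_I+\frac12\deg\beta_I\Big)\le N-n+\frac12\sum_{i=1}^n\deg\gamma_{\alpha_i}<N.
$$
The graphs do not depend on $l$ or $\mu$. Hence Lemma~\ref{lemma:relations} applies term by term, and~\eqref{eq:relations} holds with $\Phi_\mu$ in place of $\prod_ip_{k_i}(\xi_i)$.

\medskip

Second, fix $\phi$ and put $I_j:=\phi^{-1}(j)$. There are $a_{I_j}$ indices $s$ with $\phi(\rho(s))=j$. In increasing order of $s$, their factors in~\eqref{eq:Phi} are
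$$
1,\quad 1-\frac{1}{\mu_j},\quad\ldots,\quad 1-\frac{a_{I_j}-1}{\mu_j}.
$$
One of them is zero if $a_{I_j}>\mu_j$. Since $\sum a_{I_j}=N=\sum\mu_j$, a map $\phi$ contributes only if $a_{I_j}=\mu_j$ for all $j$. Therefore
$$
\Phi_\mu=\sum_{\substack{I_1\sqcup\ldots\sqcup I_l=[n]\\ a_{I_j}=\mu_j\text{ for all }j}}\ \prod_{j=1}^l\frac{\mu_j!}{\mu_j^{\mu_j}}\,\mu_j^{|I_j|}\,\ev_j^*\beta_{I_j}.
$$
Substitute this in~\eqref{eq:relations} and multiply by $(-1)^n$. As $(-1)^{n-l}=\prod_j(-1)^{|I_j|-1}$, the result is exactly~\eqref{eq:vanishing}.
\end{proof}

\medskip

\begin{example}
For $n=2$ and $(a_1,a_2)=(2,1)$, the first computation gives
$$
\Phi_\mu=\big(p_0(\beta_1)-p_1(\beta_1)\big)p_0(\beta_2)-2p_0(\beta_1\beta_2)+2p_1(\beta_1\beta_2).
$$
Thus $\Phi_{(1,1,1)}=0$, $\Phi_{(2,1)}=\ev_1^*\beta_1\,\ev_2^*\beta_2$ and $\Phi_{(3)}=2\,\ev_1^*(\beta_1\beta_2)$, as the second computation predicts. For $(\alpha_1,\alpha_2)\ne(4,4)$, the relation reads
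$$
\int_{[\oM_{g,2}(E,d)]^\vir}\frac{\ev_1^*\beta_1\,\ev_2^*\beta_2}{(1-2\psi_1)(1-\psi_2)}=3\int_{[\oM_{g,1}(E,d)]^\vir}\frac{\ev_1^*(\beta_1\beta_2)}{1-3\psi_1}.
$$
\end{example}

\medskip

\begin{remark}
The product over $s$ in~\eqref{eq:Phi} is modeled on the formula for the Chern classes of a bundle of jets on a power of the universal curve, as used by Faber~\cite{Fab99}, with $\Delta_{i,i'}$ in the role of a diagonal. It imitates the condition that $h$ has a pole of order $a_i$ at the $i$-th point. This explains why relative stable maps can be avoided.
\end{remark}

\medskip

\appendix

\section{Virtual localization for stable maps to $E\times\mbP^1$}

Here we state the case of the Graber--Pandharipande formula~\cite{GrP99} used in Lemma~\ref{lemma:relations}, keeping the notation of its proof. For the description of the fixed loci when a torus acts along the fibers of a bundle, see also~\cite{CGT24}.

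\medskip

A $\mbC^*$-fixed point $(f,h)\colon\Sigma\to E\times\mbP^1$ of $M$ determines a connected bipartite graph $\Gamma$, decorated with genera and degrees. The edges $j$ are the irreducible components $\Sigma_j$ on which $h$ is not constant. Each of them is a projective line on which $f$ is constant and $h$ has the form $\zeta\mapsto\zeta^{\mu_j}$. The vertices $w$ are the connected components of $h^{-1}(\{0,\infty\})$. If $w$ is a point, put $\oM_w:=E$, with its ordinary fundamental class. Otherwise $w$, marked by the $n_w$ points where it meets the edges, is the domain of a stable map to $E$, and we put $\oM_w:=\oM_{g_w,n_w}(E,d_w)$.

\medskip

Let $\oM_\Gamma\subset\prod_w\oM_w$ be the locus where the two ends of each edge have the same image in $E$. Its virtual class is the Gysin pullback of $\prod_w[\oM_w]^\vir$ along the diagonals $E\subset E\times E$, one for each edge. The localization formula states that, for every $\Theta\in H^*_{\mbC^*}(M)$,
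\begin{gather}\label{eq:localization}
\int_{[M]^\vir}\Theta=\sum_\Gamma\frac{1}{|\Aut\,\Gamma|\prod_j\mu_j}\int_{[\oM_\Gamma]^\vir}\frac{\Theta|_{\oM_\Gamma}}{\eu(\mcN_\Gamma)}.
\end{gather}
The virtual normal bundle $\mcN_\Gamma$ is the part of nonzero weight in
$$
H^0(\Sigma,h^*T_{\mbP^1})-H^1(\Sigma,h^*T_{\mbP^1})+\mathrm{Def}(\Sigma)-\mathrm{aut}(\Sigma),
$$
where the last two terms are the infinitesimal deformations and automorphisms of $\Sigma$.

\medskip

For a star with edges of degrees $\mu_1,\ldots,\mu_l$, we have $\oM_\Gamma=\oM_{g,l}(E,d)$ with its usual virtual class. The class $1/\eu(\mcN_\Gamma)$ is then the product of the following factors.
\begin{itemize}
\item The vertex over $0$ contributes $-(\mbE^\vee\oplus\mcO^{\oplus(l-1)})\otimes T_0\mbP^1$ to $H^0-H^1$, by the normalization sequence. This gives $z^{l-1}\Lambda(z)$.

\smallskip

\item The nonzero weights of $H^0(\Sigma_j,h^*T_{\mbP^1})$ are $\pm rz/\mu_j$ with $1\le r\le\mu_j$. They give $(-1)^{\mu_j}z^{-2\mu_j}(\mu_j^{\mu_j}/\mu_j!)^2$.

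\smallskip

\item The smoothing of the node on $\Sigma_j$ gives $1/(z/\mu_j-\psi_j)$.

\smallskip

\item The vector field $\zeta^2\p_\zeta$ on $\Sigma_j$ gives $-z/\mu_j$.
\end{itemize}
Multiplying them, we obtain
\begin{gather}\label{eq:normal}
\left.\frac{1}{\eu(\mcN_\Gamma)}\right|_{z=1}=\Lambda(1)\prod_{j=1}^l\frac{(-1)^{\mu_j-1}}{1-\mu_j\psi_j}\bigg(\frac{\mu_j^{\mu_j}}{\mu_j!}\bigg)^2.
\end{gather}

\medskip

\end{document}
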